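\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\f}{\mathfrak}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\medskip\noindent{\em Proof: }}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{HOROSPHERICAL AND SYMMETRIC KAEHLER-EINSTEIN SUBMANIFOLDS OF
PROJECTIVE SPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a compact complex submanifold of a projective space, on which the
Fubini-Study metric restricts to an Einstein metric. An old conjecture says that
$X$ is homogeneous. We prove it, in every dimension and codimension, when $X$ is a
horospherical or a symmetric variety of a reductive group. These classes contain
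all toric manifolds and all smooth equivariant compactifications of reductive
groups. We also settle the local conjecture for torus-invariant metrics. The
method is to continue the Legendre transform of an invariant potential function
to a complex torus. The Einstein equation prevents it from having critical
points there, and we determine all Laurent polynomials whose logarithm has this
property.
\end{abstract}

\section{INTRODUCTION}

Let $V$ be a finite dimensional Hermitian vector space, and let
$X\subset\PP(V)$ be a compact connected complex submanifold. It inherits the
Kaehler structure $\omega=\sqrt{-1}\,\partial\bar\partial\log\langle x,x\rangle$.
We call $X$ an {\em Einstein submanifold} if ${\rm Ric}(\omega)=c\,\omega$ for a
constant $c$. Every flag manifold can be imbedded in this way, and it is
conjectured that there are no other examples (see \cite{LZ}, Chapter 4).

The conjecture holds for hypersurfaces (Smyth \cite{Sm}, Chern \cite{Che}), in
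codimension two (Tsukada \cite{Ts}), and for complete intersections (Hano
\cite{Ha}). Hulin \cite{Hu} proves that $c>0$ in general. The torus-invariant
case has been studied as a problem of its own, where the expected answer is a
product of projective spaces. The results known to us cover dimension at most
four (Arezzo, Loi and Zuddas \cite{ALZ}), codimension at most three (Salis
\cite{Sa}), dimension at most six (Manno and Salis \cite{MS}), and several
infinite families, among them the centrally symmetric toric Fano manifolds
(Di Scala and Sombra \cite{DS}).

Our starting point is the work of Chuah \cite{Ch} on invariant Kaehler
structures on $G/(P,P)$, for $P$ a parabolic subgroup of $G$. He shows that such
a structure is given by a potential function $F$ on a real vector space, whose
Legendre transform is the moment map. The metric splits into blocks. One block is
the Hessian of $F$, and the others are the pairings of the Legendre transform
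with the roots. The Kaehler condition says that all blocks are positive. If the
metric comes from $\PP(V)$, then $e^F$ is a Laurent polynomial, so the blocks
continue to rational functions on a complex torus. We shall see that the Einstein
equation keeps them invertible at every {\em complex} point where $e^F\neq0$.
This is far more restrictive than positivity at the real points.

Let $A$ be a complex torus of dimension $r$, and let $p$ be a Laurent polynomial
on $A$ whose Newton polytope $\Delta$ has dimension $r$. In logarithmic
coordinates, let $\Phi$ be the gradient (the Legendre transform) of $F=\log p$,
let $F''$ be its Hessian, and let $D(p)=\det F''$. We say that $p$ is
{\em unramified} if $D(p)$ has no zero on $\{p\neq0\}$. Multiplying by a monomial,
we may move any vertex of $\Delta$ to the origin and make the constant term $1$.

\head{Theorem I} {\em Let $p$ be unramified, and normalized in this way. There
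are linearly independent characters $\gamma_1,\dots,\gamma_r$, constants
$c_i\ne0$, positive integers $k_b$, and a partition of $\{1,\dots,r\}$ into sets
$I_b$, such that}
\[ p(a)=\prod_b\Big(1+\sum_{i\in I_b}c_i\,a^{\gamma_i}\Big)^{k_b}. \]

For polynomials attached to smooth toric varieties, our hypothesis is the
generalized Einstein condition of \cite{DS}. That paper shows that the condition
passes to faces, solves it in one variable, and uses two dimensional faces as
obstructions. We follow these steps. What we add is the analysis at a zero of
an edge polynomial (Lemmas 2.1 and 2.3), which handles all polytopes, smooth or
not. The first consequence solves the torus-invariant problem, with no
compactness assumption.

\head{Theorem II} {\em Let $\omega$ be a Kaehler-Einstein structure near
$0\in\C^r$, which has a potential depending only on $|z_1|,\dots,|z_r|$ and is
induced by a holomorphic immersion into $\PP(V)$. Then $\omega$ is locally a
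product of multiples of Fubini-Study structures.}

\medskip

Now let $G$ be a connected reductive group, acting on $X$ with an open orbit
$G/Q$. Then $X$ is {\em horospherical} if $Q$ contains a maximal unipotent
subgroup. This includes the toric manifolds and the compactifications of
$G/(P,P)$. It is a {\em symmetric variety} if the Lie algebra of $Q$ is the fixed
algebra of an involution of $G$. This includes the two-sided compactifications of
reductive groups and the wonderful compactifications of symmetric spaces. Our
main result is

\head{Theorem III} {\em Let $X\subset\PP(V)$ be an Einstein submanifold which is
a horospherical or a symmetric variety. Then $X$ is a flag manifold, and its
isometry group is transitive.}

\medskip

No compatibility between the action and the imbedding is assumed. In particular,
on a non-homogeneous manifold of either class, a Kaehler-Einstein metric is never
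balanced: the Bergman density of a very ample power of the anticanonical bundle
cannot be constant. We do not prove the conjecture for manifolds outside these
two classes.

Theorem I is proved in \S2. In \S3 we deduce Theorem II, and reduce homogeneity
to the absence of poles in the analytic continuation of the inverse metric. The
two cases of Theorem III occupy \S4 and \S5.

\section{LEGENDRE TRANSFORM}

Throughout this section $p$ is unramified. This property is unaffected by
monomial factors, by translations of $A$, and by finite covers of $A$. We may
therefore use rational exponents, it being understood that we work on a cover
where they are integral. Since $D(p)$ has neither zeros nor poles on
$\{p\ne0\}$,
\begin{equation}
D(p)=(\mbox{monomial})\cdot\prod_i \pi_i^{\,m_i},\qquad m_i\in{\bf Z},
\label{eq:unit}
\end{equation}
where the $\pi_i$ are the irreducible factors of $p$.

We use two expansions of $F$. At a vertex, $p=1+\sum_{j\ne0}p_jy^j$ and
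$F=\sum_{j\in J}f_jy^j$, with constants $f_j\ne0$. Here $y$ denotes multiplicative
coordinates on $A$, and we set $p_0=1$. Along an edge, we keep one logarithmic
coordinate $u$, and let $y$ denote the other multiplicative coordinates. Then
$p=p_0(u)+\sum_{j\neq0}p_j(u)y^j$, where $p_0$ is the part of $p$ on the edge. If
$p_0$ has a zero of order $k>0$ at $u=0$, then
\begin{equation}
F=k\log u+f_0(u)+\sum_{j\in J}f_j(u)\,y^j ,
\label{eq:exp}
\end{equation}
with $f_0$ holomorphic and $f_j\not\equiv0$ meromorphic at $u=0$. In both cases
$J$ spans the space of exponents of $y$.

For a real vector $q$, give $u$ weight $1$ and $y^j$ weight $q\cdot j$. The weight
of a series is the least weight of its terms, and the terms of that weight make up
its initial form. Thus $f_jy^j$ has weight
\[ w(j)=\ord f_j+q\cdot j . \]
Let ${\cal C}$ be a non-empty convex open set of vectors $q$ for which every
$p_jy^j/p_0$, $j\ne0$, has positive weight. On ${\cal C}$ we have $w(j)>0$, and
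only finitely many $w(j)$ lie below any bound, locally uniformly in $q$. Hence
some basis contained in $J$ has least total weight, among such bases, for all $q$
in a non-empty open subset of ${\cal C}$.

\head{Lemma 2.1} {\em Let $\gamma_1,\dots,\gamma_s\in J$ be any such basis. If the
$l$-th coordinate of $j\in J$ in this basis is non-zero, then
$w(j)\ge w(\gamma_l)$ for all $q\in{\cal C}$.}

\pf We treat (\ref{eq:exp}); at a vertex, omit the variable $u$. Take $q$ generic,
so that the $w(j)$ are distinct. Choose $j_1,\dots,j_s\in J$ successively, each of
least weight outside the span of its predecessors. This basis has least total
weight. Put $w_0=0$ and $w_l=w(j_l)$, so that $w_0<w_1<\dots<w_s$. An element of
$J$ which involves $j_l$ has weight at least $w_l$.

Write $F''$ in this basis, and multiply the row and the column of $u$ by $u$. The
$(0,0)$ entry is $-k$ plus terms of positive weight. The $(l,l)$ entry has weight
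exactly $w_l$. For $l<l'$, the $(l,l')$ entry has weight at least
$w_{l'}>\frac12(w_l+w_{l'})$. So the diagonal dominates the determinant, and the
weight of $u^2D(p)$ is the least total weight of a basis.

On the other hand, the initial form of $p$ is a monomial for all $q\in{\cal C}$.
The same then holds for each $\pi_i$, and by connectedness its initial monomial
does not depend on $q$. By (\ref{eq:unit}), the weight of $u^2D(p)$ is an affine
function on ${\cal C}$. It agrees with $\sum w(\gamma_l)$ on an open subset, hence
everywhere. Thus $\gamma_1,\dots,\gamma_s$ has least total weight for all generic
$q$, and for all $q\in{\cal C}$ by continuity. Now compare it with the basis in
which $j$ replaces $\gamma_l$. \done

\head{Lemma 2.2} {\em Normalize $p$ at a vertex.

(i) Exactly $r$ edges meet there. Let $\gamma_i$ be the first non-zero exponent
of $p$ on the $i$-th edge, and let $x_i=a^{\gamma_i}$. In the basis
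$\{\gamma_i\}$, all exponents of $p$ have coordinates in $\{0\}\cup[1,\infty)$.

(ii) Divide the $x_i$ into two groups $x,y$, and write $p=\sum p_j(x)y^j$. Then
$p_0$ is unramified, and the coefficient $p_{e_l}$ of $y_l$ vanishes only where
$p_0$ does.

(iii) The part of $p$ on the $i$-th edge has the form $(1+c_ix_i)^{k_i}$.}

\pf Let $C$ be the cone spanned by $\Delta$, and let ${\cal C}$ be the interior of
its dual. Lemma 2.1 gives a basis $\{\gamma_i\}\subset J$ such that
$j-\gamma_i\in C$ whenever $j\in J$ involves $\gamma_i$. Every extreme ray of $C$
contains some $j\in J$, and then it contains each $\gamma_i$ involved in $j$. So
$C$ is spanned by the $\gamma_i$, and the elements of $J$ have coordinates in
$\{0\}\cup[1,\infty)$. Since $p=e^F$, (i) follows.

For (ii), divide the row of $y_l$ in $F''$ by $y_l$, and let $y\to0$. By (i) the
limit is block triangular, and
\[ \frac{D(p)}{\prod_l y_l}\longrightarrow D(p_0)\prod_l\frac{p_{e_l}}{p_0} \]
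locally uniformly on $\{p_0\ne0\}$. The limit is not identically zero, as we see
by letting $x\to0$ in the same manner. By the theorem of Hurwitz it has no zero on
$\{p_0\neq0\}$. All its factors are regular there, so none of them vanishes.

For (iii), we may now assume that $r=1$ and that $p$ is a polynomial in $s$, with
$d$ distinct roots. The map $\tau=sp'/p$ of the Riemann sphere has degree $d$,
simple poles, and no critical point in $\C^*$. By the Riemann-Hurwitz formula it is
totally ramified at $0$ and $\infty$. As $\tau(0)=0$ and $\tau(\infty)=\deg p$, we
get $\tau=(\deg p)\,cs^d/(1+cs^d)$. Hence $p=(1+cs^d)^k$. \done

After a translation, all $c_i$ are $1$. Let $x=x_1$, and let $y$ denote the other
variables, so that $p_0=(1+x)^k$. The $p_j$ are polynomials in some root $s$ of
$x$. Let $\zeta$ be a value of $s$ at which $x=-1$, and let $u=\log(s/\zeta)$.
Define the integers
\[ d_l=d_l(\zeta)=k-\ord p_{e_l},\qquad d_l^+=\max(d_l,0), \]
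where orders are taken at $u=0$. When $r=2$ we write simply $d$.

\head{Lemma 2.3} {\em (i) For all $j$, $\ \ord p_j\ge k-\sum_l j_l\,d_l^+$.

(ii) If $r=2$ and $d<0$, then $\ord p_j>k$ for all $j\ne0$.

(iii) If $r=2$ and $d>0$, then $p_j(\zeta)\neq0$ for some $j$.}

\pf Let ${\cal C}$ consist of all $q$ with positive entries for which $p/p_0-1$
has positive weight. If $j\in J$ and $j_l\ne0$, then $j-e_l$ has non-negative
entries. Also, $\ord f_j$ is bounded below by a constant multiple of $\sum j_l$.
So $\{e_l\}$ has least total weight when all $q_l$ are large. By Lemma 2.1,
\begin{equation}
w(j)\ge q_l-d_l\qquad\mbox{whenever } j\in J,\ j_l\neq0,\ q\in{\cal C}.
\label{eq:key}
\end{equation}
Take $q_l=d_l^++t$, and let $t_0$ be the infimum of the $t>0$ for which
$q\in{\cal C}$. For $t>t_0$, (\ref{eq:key}) shows that $p/p_0-1$ has weight at least
$t$. If $t_0>0$, this weight remains positive slightly below $t_0$, which is
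absurd. So $t_0=0$, and (i) follows.

If $r=2$ and $d<0$, we may therefore let $q\to0$ in (\ref{eq:key}). We get
$\ord f_j>0$ for all $j\in J$, which gives (ii).

For (iii), take $q=d$. By (i), the initial form of $p$ is $u^kg(t)$, where
$t=y/u^d$ and $g=g_0+g_1t+\cdots$ with $g_0g_1\ne0$. Let $\tau=tg'/g$ and
$\dot\tau=t\tau'$. The part of weight zero of $u^2D(p)$, in the coordinates
$u,\log y$, is
\[ \det\begin{pmatrix} d^2\dot\tau+d\tau-k&-d\dot\tau\\ -d\dot\tau&\dot\tau
\end{pmatrix}=(d\tau-k)\,\dot\tau . \]
It is not identically zero, so it is the initial form. By (\ref{eq:unit}), it has
no zero with $t\neq0$ and $g(t)\neq0$. Lemma 2.2(iii) then gives
$g=g_0(1+ct)^m$. On this set $\tau$ takes every value except $0$ and $m$, so
$k=dm$. Hence $y^m$ occurs in $u^kg(t)$ with no factor of $u$, and
$p_m(\zeta)\ne0$. \done

\head{Proposition 2.4} {\em Let $r=2$. Either $\Delta$ is a parallelogram and all
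$d(\zeta)$ are $0$, or $\Delta$ is a triangle, $k_1=k_2$, and all $d(\zeta)$
are $1$.}

\pf Suppose that $d(\zeta)<0$. By Lemma 2.3(ii), the coefficient of the highest
power of $y$ vanishes at $\zeta$ to some order $k'>k$. So it is not a monomial,
and $\Delta$ has a second edge parallel to the first. Apply Lemma 2.3 to that edge
at $\zeta$, and call the resulting integer $d'$. The coefficients are the same
$p_j$ as before, up to order and monomial factors. If $d'\le0$, they all vanish to
order at least $k'$, which is false for $p_0$. If $d'>0$, one of them is non-zero
at $\zeta$, which is also false. Hence $d(\zeta)\geq0$.

Let $\bar d$ be the average of the $d(\zeta)$. By Lemma 2.2(ii), the coefficient of
$y$ has degree $k-\bar d$ in $x$. By Lemma 2.2(i), applied at both ends of our
edge, each of the two adjacent edges carries an exponent of $p$ at height $1$. So
the section of $\Delta$ at height $1$ has length $k-\bar d\le k$. Thus the angles
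at the two ends of any edge add up to at most $\pi$. Summing over the edges, we
find that $\Delta$ is a triangle, or else a quadrilateral with equality at every
edge. In the second case it is a parallelogram, and all $d(\zeta)$ vanish.

In the first case $\bar d=k_1/k_2$. The coefficient of $y^{k_2}$ is $1$, so
Lemma 2.3(i) gives $d(\zeta)\ge k_1/k_2$ for each $\zeta$. Hence
$d(\zeta)=k_1/k_2$, and this ratio is an integer. By symmetry, so is $k_2/k_1$.
\done

We return to arbitrary $r$. Write $i\sim l$ if the face spanned by the $i$-th and
$l$-th edges is a triangle. By Lemma 2.2(ii), Proposition 2.4 applies to each such
two dimensional face. The edges which leave the vertex $k_ie_i$ therefore have
the directions $-e_i$, $\ e_l-e_i$ for $l\sim i$, and $e_l$ for the remaining $l$.
Consequently
\[ j_i+\sum_{l\sim i}j_l\le k_i\qquad\mbox{on }\Delta . \]
Consider the coefficient of $\prod_{l\ne i}x_l^{j_l}$ in $p$, and let
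$m=k_i-\sum_{l\sim i}j_l$. Its degree in $x_i$ is at most $m$. By Lemma 2.3(i), it
vanishes to order at least $m$ at every point where $x_i=-1$. So it is zero, or
else $m$ is an integer and it is a constant multiple of $(1+x_i)^m$. It follows
that $p$ is an ordinary polynomial in $x_1,\dots,x_r$, and that
\[ (\partial_i+E_i)F=k_i,\qquad\mbox{where }\ \partial_i=\partial/\partial x_i,\quad
E_i=x_i\partial_i+\sum_{l\sim i}x_l\partial_l . \]
If $i\sim l$, the bracket of $\partial_i+E_i$ and $\partial_l+E_l$ is
$\partial_i-\partial_l$. Hence $\partial_iF=\partial_lF$, and then
$(E_i-E_l)F=k_i-k_l=0$. Since $\Delta$ has dimension $r$, this forces $E_i=E_l$.
So the indices fall into classes $I_b$, with $i\sim l$ exactly when $i\neq l$ lie
in the same class. The function $F$ depends only on the sums
$\Lambda_b=1+\sum_{I_b}x_i$, and $\Lambda_b\,\partial F/\partial\Lambda_b=k_b$.
Thus $p=\prod\Lambda_b^{k_b}$, and the proof of Theorem I is complete.

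\head{Corollary 2.5} {\em Let $\ell$ be a non-zero affine function.

(i) $(F'')^{-1}$ is regular on $A$. It is block diagonal, and its $b$-th block
vanishes on $\{\Lambda_b=0\}$.

(ii) $1/\ell(\Phi)$ is regular at the general points of $\{\Lambda_b=0\}$. It
vanishes there if $\ell$ is non-constant along some $\gamma_i$, $i\in I_b$.

(iii) If $\ell>0$ on $\Delta$ and $\ell(\Phi)$ has no zero on $\{p\ne0\}$, then
$\ell$ is constant.}

\pf Up to a constant vector, $\Phi=\sum_b\sum_{I_b}k_b(x_i/\Lambda_b)\gamma_i$. The
$b$-th block of $(F'')^{-1}$ has the entries
$k_b^{-1}\Lambda_b(1+\delta_{il}/x_i)$, which gives (i). A non-trivial linear
combination of the $x_i$, $i\in I_b$, vanishes on no component of
$\{\Lambda_b=0\}$. So either $\ell(\Phi)$ has a pole there, or it is a non-zero
function of the other variables. This gives (ii). Finally, the image of $\Phi$ is
the complement of the complex hyperplanes spanned by the facets of $\Delta$. A
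hyperplane which misses the image is one of these, so it meets $\Delta$. \done

\section{CONTINUATION OF THE METRIC}

We begin with Theorem II. Let $\phi$ be the given potential, with $\phi(0)=0$. Then
$e^\phi=\langle\sigma,\sigma\rangle$ for a holomorphic lift $\sigma$ of the
immersion. The matrix of Taylor coefficients of $e^\phi$ is diagonal and has
finite rank. Hence $e^\phi=p(x)$ is a polynomial in $x_i=|z_i|^2$, and each $x_i$
occurs in it with positive coefficient. The function
$\log\det(\phi_{i\bar l})+c\phi$ is pluriharmonic and rotation invariant, so it is
constant. This says that
\[ d\log\frac{D(p)}{x_1\cdots x_r}=-c\;d\log p . \]
Being an identity of rational forms, it shows that $p$ is unramified. In Theorem I
the $\gamma_i$ are the standard basis vectors, and the $c_i$ are positive. So
$\phi=\sum_bk_b\log(1+\sum_{I_b}c_i|z_i|^2)$, as Theorem II asserts.

From now on, $X\subset\PP(V)$ is an Einstein submanifold, which we may assume to
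span $\PP(V)$. Let $\overline X$ be the conjugate manifold, and let
\[ Z=\{(x,y)\in X\times\overline X\;;\;\langle x,y\rangle=0\}. \]
Following Calabi \cite{Ca}, we continue the metric away from the diagonal by
\[ \Omega=\partial_x\bar\partial_y\log\langle x,y\rangle . \]
This is a pairing of $T_xX$ with $\overline{T_yX}$, holomorphic outside $Z$.

\head{Proposition 3.1} {\em $\Omega$ is non-degenerate outside $Z$.}

\pf By \cite{Hu}, $c>0$. So $X$ is Fano, and hence simply connected. Comparing
Chern classes, $c=m/m'$ is rational. The Hermitian line bundle
$K_X^{m'}\otimes{\cal O}(m)$ is flat, so it has a holomorphic trivialization of
unit length. With it, $(\det\Omega)^{m'}\langle x,y\rangle^m$ becomes a meromorphic
function on $X\times\overline X$ which is a non-zero constant on the diagonal. The
diagonal is totally real of maximal dimension, so the function is constant. \done

Thus $\Omega^{-1}$ is a meromorphic section of $TX\boxtimes\overline{TX}$, with
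poles only along $Z$.

\head{Proposition 3.2} {\em Let $X_0\subset X$ be a non-empty Zariski open set. If
$\Omega^{-1}$ has no pole in $X_0\times\overline{X_0}$, then $X$ is a flag manifold
with transitive isometry group.}

\pf A hypersurface of $X\times\overline X$ which misses $X_0\times\overline{X_0}$
is a union of sets $Y\times\overline X$ and $X\times\overline Y$. These meet the
diagonal, while $Z$ does not. So $\Omega^{-1}$ is holomorphic everywhere, and
\[ \Omega^{-1}\in H^0(X,TX)\otimes\overline{H^0(X,TX)} . \]
It is non-degenerate at each point $(x,x)$. Hence the holomorphic vector fields
span every tangent space, and ${\rm Aut}^0(X)$ is transitive. A homogeneous Fano
manifold is a flag manifold, on which maximal compact subgroups of
${\rm Aut}^0(X)$ are transitive. By Matsushima \cite{Ma}, the identity component of
the isometry group is such a subgroup. \done

Suppose that $G$ acts on $X$, and let $K\subset G$ be any maximal compact subgroup.
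By \cite{Ma} and the conjugacy of maximal compact subgroups, we may compose the
imbedding with an automorphism of $X$ so that $K$ acts by isometries. By Calabi's
rigidity theorem \cite{Ca}, these isometries extend uniquely to projective unitary
maps of $\PP(V)$. After passing to a finite cover, $V$ is therefore a
representation of $G$ which is unitary for $K$. Let $g^*$ denote the adjoint of
$g$. The holomorphic action
\[ g\cdot(x,y)=(gx,\,(g^*)^{-1}y) \]
on $X\times\overline X$ preserves $\langle x,y\rangle$, and hence $\Omega$.

Let $o=[v]$ be a point of the open orbit. For $a\in G$ with
$\langle av,v\rangle\ne0$, define a functional on the enveloping algebra of $\f g$
by ${\bf E}(\xi)=\langle\xi av,v\rangle/\langle av,v\rangle$. At the point
$(ao,o)$, the vector fields of $\xi,\eta\in\f g$ satisfy
\begin{equation}
\Omega(\xi,\eta)={\bf E}(\eta^*\xi)-{\bf E}(\xi)\,{\bf E}(\eta^*).
\label{eq:gram}
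\end{equation}

\section{HOROSPHERICAL VARIETIES}

In this section we prove the first case of Theorem III, by induction on $\dim G$.
Let $N$ be a maximal unipotent subgroup which fixes $o$, and let $H=H^*$ be a
Cartan subgroup which normalizes $N$. Then $v=\sum_{\lambda\in S}v_\lambda$ is a sum
of highest weight vectors with distinct weights, and
\[ p(a)=\langle av,v\rangle=\sum_{\lambda\in S}\|v_\lambda\|^2a^\lambda,
\qquad a\in H . \]
Up to a monomial factor, $p$ comes from a quotient torus $A$ of $H$ on which its
Newton polytope has full dimension. Let $\Phi=d\log p$, with values in the complex
affine span of $S$.

For a positive root $\alpha$, choose root vectors $e_\alpha$ and
$f_\alpha=e_\alpha^*$ whose bracket is the coroot $h_\alpha$. The tangent space at
$ao$ is spanned by the Lie algebra of $A$, and by those $f_\alpha$ for which
$h_\alpha$ is not identically zero on $S$. The functional ${\bf E}$ kills every
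product which ends with some $e_\alpha$ or begins with some $f_\alpha$. So on these
vectors, (\ref{eq:gram}) becomes
\begin{equation}
\Omega_{(ao,o)}=F''\oplus\bigoplus_\alpha\Phi(h_\alpha).
\label{eq:block}
\end{equation}
This is the block decomposition of \cite{Ch}, now at complex $a$. It is positive
definite at $a=1$, so our vectors form a basis at $o$, and by translation at every
$ao$. By Proposition 3.1, $p$ is unramified on $A$, and the $\Phi(h_\alpha)$ in
(\ref{eq:block}) have no zero on $\{p\neq0\}$. We distinguish two cases.

\medskip\noindent{\em Case 1: Some simple coroot $h_i$ is positive on all of $S$.}

Write $G=G_1\times G'$, after a finite cover, where $G_1$ is the simple factor
containing $h_i$. Every positive coroot which involves $h_i$ is positive on $S$.
By Corollary 2.5(iii), it is constant on $S$. These coroots span the Cartan
subalgebra of $G_1$, so all $\lambda\in S$ have the same restriction $\lambda_1$ to
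it. Hence $V=V_{\lambda_1}\otimes V'$ and $v=v_{\lambda_1}\otimes v'$. Therefore $X$
is the Segre product of a flag manifold of $G_1$ and the horospherical variety
$X'=\overline{G'[v']}$. This is a Riemannian product, so $X'$ is an Einstein
submanifold of $\PP(V')$, and the induction hypothesis applies.

\medskip\noindent{\em Case 2: Every simple coroot vanishes at some point of $S$.}

By (\ref{eq:block}) and Corollary 2.5(i),(ii), the value of $\Omega^{-1}$ at
$(ao,o)$ has no pole along any hypersurface of $H$. So it is regular on $H$.
Consider a pair $(g_1o,g_2o)$, and let $z=g_2^*g_1$. If $z=n^*an'$ lies in the big
cell $N^*HN$, then
\[ (g_1o,g_2o)=g\cdot(ao,o),\qquad g=(g_2^*)^{-1}n^* . \]
Here $g$ and $a$ are holomorphic in $(g_1,g_2^*)$. By invariance, $\Omega^{-1}$ is
regular at all such pairs.

The complement of the big cell is the union of the irreducible hypersurfaces
$\overline{N^*s_iHN}$, where $s_i$ represents the $i$-th simple reflection in its
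root $SL_2$. The poles of $\Omega^{-1}$ lie in $Z$. So a pole over one of these
hypersurfaces would require $\langle zv,v\rangle$ to vanish on it. But
\[ \langle s_iav,v\rangle=\sum_{\lambda(h_i)=0}\|v_\lambda\|^2a^\lambda \]
is not identically zero. Hence Proposition 3.2 applies, with $X_0$ the open orbit.
This establishes Theorem III for horospherical varieties.

\section{SYMMETRIC VARIETIES}

Let $\f g=\f q\oplus\f p$ be the decomposition into the $\pm1$ eigenspaces of the
involution $\theta$, so that $\f q$ is the isotropy algebra of $o$. We take $K$
stable under $\theta$. Then $\f q^*=\f q$. Fix a form $(\,,)$ on $\f g$ which is
invariant under $G$ and $\theta$, and negative definite on $\f k$. Let $\f a$ be
the complexification of a maximal abelian subspace of $\f k\cap\f p$, and let
$A=\exp\f a$. In this section $\alpha,\beta$ denote restricted roots. They have
root spaces $\f g_\alpha$ and coroots $h_\alpha\in\f a$, and we let
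$\f p_\alpha=(1-\theta)\f g_\alpha$.

The isomorphism $K_X^{-m'}\cong{\cal O}(m)$ of \S3 is equivariant up to a character
of $G$, and $\f q$ acts trivially on $\det\f p$. After twisting $V$ by a character
of a finite cover of $G$, we may therefore assume that $\f q\,v=0$. Let
$p(a)=\langle av,v\rangle$ for $a\in A$, and let $\Phi=d\log p$. The coefficients of
$p$ are positive. It is invariant under the restricted Weyl group, which is
represented in $K\cap Q^0$.

The tangent space at $ao$ is $\f a\oplus\bigoplus_{\alpha>0}\f g_\alpha$. At real
points, formulas of the following kind are well known (see \cite{De}).

\head{Lemma 5.1} {\em At $(ao,o)$, the pairing $\Omega$ is block diagonal for this
decomposition. It equals $F''$ on $\f a$. For $e,e'\in\f g_\alpha$,}
\[ \Omega(e,e')=b_\alpha\cdot(e,e'^*),\qquad
b_\alpha=\frac{(\Phi,\alpha)}{a^{2\alpha}-1}. \]

\pf We may take $a$ generic. The functional ${\bf E}$ kills every product which
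begins with an element of $\f q$ or ends with an element of $\Ad_a\f q$. For
$e\in\f g_\alpha$, this applies to $e+\theta e$ and to $a^{2\alpha}e+\theta e$
respectively. So ${\bf E}(e)=0$, and the restriction of ${\bf E}$ to $\f g$ is
$\Phi$, extended by zero on $\f a^\perp$. Differentiating
$\langle eav,v\rangle=0$ in $a$ gives ${\bf E}(eh)=0$ for $h\in\f a$, and then also
${\bf E}(he)=0$. So $\f a$ is orthogonal to the root spaces, and its block is $F''$.

Let $\alpha,\beta>0$, $e\in\f g_\alpha$ and $f\in\f g_{-\beta}$. Since
${\bf E}([\theta e,f])=0$,
\[ {\bf E}(ef)=-{\bf E}(\theta e\cdot f)=-{\bf E}(f\cdot\theta e)
=a^{2\alpha}\,{\bf E}(fe). \]
Hence $(a^{2\alpha}-1){\bf E}(fe)={\bf E}([e,f])=(\Phi,\alpha)(e,f)$. The right side
vanishes unless $\alpha=\beta$. \done

By Proposition 3.1, $p$ is unramified, and each $b_\alpha$ has neither zeros nor
poles on $\{p\ne0\}$. By Corollary 2.5, the value of $\Omega^{-1}$ at $(ao,o)$ is
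regular in $a\in A$. Unlike in \S4, this is not yet enough, because $Ao$ is not
transversal to the orbits where some $a^{2\beta}$ equals $1$.

We use the following results of Richardson \cite{Ri}, which are unaffected by
finite covers. The closed $Q^0$-orbits in $X_0=G/Q$ are those which meet $Ao$. The
fibers of the quotient map $X_0\to X_0/\!/Q^0$ all have codimension $\dim A$.

Suppose that $\Omega^{-1}$ has a pole in $X_0\times\overline{X_0}$. By invariance,
the polar set meets $X_0\times\{o\}$ in a $Q^0$-invariant hypersurface. The image
of this hypersurface in the quotient has codimension at most one, and the
hypersurface contains the closed orbit of each fiber that it meets. So it contains
$(ao,o)$ for all $a$ in some component of $\{p=0\}$. By Proposition 3.2, it only
remains to prove

\head{Proposition 5.2} {\em If $a$ is a general point of a component of
$\{p=0\}$, then $\Omega^{-1}$ is holomorphic near $(ao,o)$.}

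\pf Let
\[ W=\f p\cap\Ad_a\f p=\f a\oplus\bigoplus_{\alpha>0,\ a^{2\alpha}=1}\f p_\alpha . \]
It is complementary to $\f q+\Ad_a\f q$. So the map $w\mapsto(\exp(w)ao,o)$ is
transversal to the $G$-orbit at $w=0$. Let
\[ \Psi(w)\in T_{ao}X\otimes\overline{T_oX} \]
be the value of $\Omega^{-1}$ at this point, with the first factor carried back by
$\exp(-w)$. Then $\Psi$ is meromorphic on $W$, and equivariant under the connected
group $R$ with Lie algebra $\f q\cap\Ad_a\f q$. It suffices to show that $\Psi$ is
holomorphic at $0$. Its restriction to $\f a$ is holomorphic, so we may assume that
$a^{2\beta}=1$ on our component, for some root $\beta$.

\medskip\noindent{\em Step 1: The root $\beta$.}

No non-trivial monomial is constant on $\{1+x_1+\dots+x_m=0\}$ when $m\ge2$. So the
component belongs to a factor $\Lambda_b=1+c_1x$ of $p$, where $x=a^\gamma$ and
$\gamma$ is proportional to $\beta$. The reflection $s_\beta$ permutes the edge
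directions of the product of simplices $\Delta$. If $\delta$ is an edge direction
of another factor, then $s_\beta\delta\in\delta+{\bf R}\beta$ is an edge direction
only when $\delta\perp\beta$. So all other factors are orthogonal to $\beta$. By
$s_\beta$-invariance and positivity, $c_1=1$, and $(\Phi,\beta)$ is a non-zero
multiple of $(x-1)/(x+1)$.

Since $b_\beta$ has neither zeros nor poles on $\{p\ne0\}$, we get
$\ker\gamma\subset\ker2\beta\subset\ker2\gamma$. The first inclusion is strict,
because $\ker2\beta$ contains a point with $x=-1$. Hence $\gamma=\pm\beta$. In
particular, $\pm\beta$ are the only roots with $a^{2\alpha}=1$, and $2\beta$ is not
a root.

For any root $\alpha$, choose $e\in\f g_\alpha$ such that $e,h_\alpha,-\theta e$ is
an $\f{sl}_2$-triple. Then $\exp(\pi\sqrt{-1}\,h_\alpha)=\exp\pi(e+\theta e)$ fixes
$v$. So all exponents of $p$ are even on $h_\alpha$. As $\beta$ is a difference of
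two exponents, $\beta(h_\alpha)$ is even. By the possible Cartan integers of a
root system, it follows that
\begin{equation}
|\alpha(h_\beta)|\le1\qquad\mbox{for all roots }\alpha\neq\pm\beta .
\label{eq:long}
\end{equation}
Let $\f a'\subset\f a$ be the kernel of $\beta$, and let
$\f c=\f a'\oplus\bigoplus_{\alpha\perp\beta}\f g_\alpha$. If $\alpha\perp\beta$,
then $\alpha\pm\beta$ is not a root, by (\ref{eq:long}). So $\f c$ commutes with
$\f g_{\pm\beta}$.

\medskip\noindent{\em Step 2: Restriction to a plane.}

Let $e,h_\beta,-\theta e$ be a triple as above, and let $\kappa=e+\theta e$. It lies
in the Lie algebra of $R$, and it is conjugate in $\f g$ to $\sqrt{-1}\,h_\beta$.
By (\ref{eq:long}), its eigenvalues on $T_{ao}X\otimes\overline{T_oX}$ are
$j\sqrt{-1}$ with integers $|j|\le4$. Write $\Psi=\sum\Psi_j$ accordingly.

Let $b\in\f a'$ be small. By Lemma 5.1 and Corollary 2.5, the blocks of
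$\Psi(b+sh_\beta)$ which belong to $h_\beta$, or to roots not orthogonal to $\beta$,
vanish at $s=0$. The remaining blocks involve only vectors from $\f c$, so
$\kappa$ annihilates them. Therefore
\begin{equation}
\Psi_0(b+sh_\beta)=O(1),\qquad \Psi_j(b+sh_\beta)=O(s)\quad(j\ne0).
\label{eq:small}
\end{equation}
The plane $W_2$ spanned by $h_\beta$ and $e-\theta e$ has a basis $w_\pm$, with
$[\kappa,w_\pm]=\pm2\sqrt{-1}\,w_\pm$ and $w_++w_-=h_\beta$. Equivariance under
$\exp(\C\kappa)$ gives
\[ \|\Psi_j(b+z_+w_++z_-w_-)\|=|z_+/z_-|^{j/4}\,\|\Psi_j(b+sh_\beta)\|,
\qquad s^2=z_+z_-\ne0 . \]
Let $z_-\to0$, with $z_+$ near a non-zero value. By (\ref{eq:small}) and
$|j|\le4$, the right side is $O(|z_-|^{-1/2})$. A meromorphic function with this
bound has no pole along $z_-=0$. The same applies to $z_+=0$. So the restriction of
$\Psi$ to $\f a'\oplus W_2$ is holomorphic wherever $b$ and $z_+z_-$ are small.

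\medskip\noindent{\em Step 3: The whole slice.}

We have $W=\f a'\oplus W_1$, where $W_1=\C h_\beta\oplus\f p_\beta$ contains $W_2$.
The centralizer of $a^2$ in $\f g$ is a symmetric pair whose only restricted roots
are $\pm\beta$. Its rank one factor is thus the pair of a sphere, so $R$ acts
trivially on $\f a'$ and as $SO(W_1)$ on $W_1$. Every non-zero vector of $W_1$ is
then conjugate to a vector of $W_2$ with the same square, and the action map
$R\times W_2\to W_1$ is a submersion at non-zero vectors. By Step 2, $\Psi$ is
holomorphic near $0$ outside $\f a'$. Since $\f a'$ has codimension at least two in
$W$, it is holomorphic at $0$. \done

Together with \S4, this completes the proof of Theorem III.

\end{document}
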